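\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rate}{\mathcal I_M}

\title{A short proof of the exponential profile theorem for Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sadok recently determined the exponential rate of the intrinsic volumes of
Orlicz balls when the order and the radius are proportional to the dimension.
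We give a short and elementary proof of this theorem, including the uniqueness
of the optimizers in its variational formula and the uniform convergence over
all orders. By a formula of Hadwiger, the generating polynomial of the
intrinsic volumes is a Gaussian integral of the distance to the body. A
Lagrange multiplier bounds it by a power of a one-dimensional integral, and
the central limit theorem shows that this bound is sharp on the exponential
scale. Individual coefficients are then reached from the largest term of the
polynomial by taking a product with a cube. No curvature formula, Laplace
method, or inequality of Brunn--Minkowski type is needed.
\end{abstract}

\maketitle

\section{Introduction}

The volume of the $r$-neighborhood of a convex body $K\subseteq\R^n$ is a
polynomial in $r$, and its normalized coefficients are the intrinsic volumes
$V_0(K),\ldots,V_n(K)$. Kabluchko, Marynych, and Prochno~\cite{KMP} computed
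the limit of $n^{-1}\log V_{\lfloor\alpha n\rfloor}(K_n)$ for rescaled $\ell_p$
balls $K_n$. They conjectured that such an \emph{exponential profile} exists
for all sufficiently regular sequences of bodies
\cite[Conjecture~2.19]{KMP}. Sadok~\cite{Sadok} found the profile of the Orlicz
balls
\[
K_n(n\rho)=\Bigl\{x\in\R^n:\sum_{i=1}^nM(x_i)\le n\rho\Bigr\},\qquad\rho>0,
\]
as an inf--sup of one-dimensional integrals.

In this note we reprove that result, Theorem~\ref{thm:main} below, under the
same assumptions and with all of its conclusions. We also reprove its
extension to all orders, Corollary~\ref{cor:profile}. The argument of
\cite{Sadok} uses curvature measures and the coarea formula to compute the
Laplace transform of one intrinsic volume in the radius. It then applies a
Laplace method with estimates at both endpoints, and inverts the transform by
means of the Brunn--Minkowski inequality for intrinsic volumes and Fradelizi's
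inequality. The only facts from convex geometry used here are Steiner's formula
and the monotonicity of intrinsic volumes.

The simplification comes from summing over the order instead of integrating
over the radius. The polynomial $\sum_jt^{n-j}V_j(K)$ equals the integral of
$e^{-\pi\dist(x,K)^2/t^2}$. If the constraint defining the Orlicz ball is
replaced by a penalty with multiplier $\lambda$, this integral splits into $n$
equal factors
\begin{equation}\label{eq:W}
W(t,\lambda)=\int_\R e^{-U_{t,\lambda}(x)}\dd x,
\qquad
U_{t,\lambda}(x)=\min_{u\in\R}\Bigl\{\lambda M(u)+\frac{\pi(x-u)^2}{t^2}\Bigr\}.
\end{equation}
We show that the profile is the minimum over $t,\lambda>0$ of
\begin{equation}\label{eq:G}
G_\alpha(t,\lambda)=\lambda\rho+\log W(t,\lambda)-(1-\alpha)\log t.
\end{equation}
One substitution, $x=s+aM'(s)$, is used twice. In
Section~\ref{sec:variational} it identifies $\min G_\alpha$ with the formula of
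\cite{Sadok}, and uniqueness of the inner optimizer follows from the cases of
equality. In Section~\ref{sec:polynomial} it shows that the penalty loses
nothing on the exponential scale. Section~\ref{sec:coefficients} passes from the
polynomial to its coefficients.

Apart from \cite{KMP,Sadok}, the closest earlier work is that of Jog and
Anantharam~\cite{JA}. They proved that the typical sets of a log-concave
density, which are bodies of the present kind, have a concave and continuous
profile, without computing it in general. The use of the generating polynomial
and of inclusions between products of these bodies, as in
Section~\ref{sec:coefficients}, goes back to them. The integral formula for the
polynomial, whose value at $t=1$ is the Wills functional, is due to
Hadwiger~\cite{Hadwiger}, and its interpretation through infimal convolution is
exploited in \cite{AHY}. The same integral is a minimax regret in universal
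coding~\cite{Mourtada}, where separable penalties have also been
used~\cite{MY}. The function $U_{t,\lambda}$ is a Moreau
envelope~\cite{Moreau}, and the map $y\mapsto y+a\nabla F(y)$ underlies the
Steiner formula for convex functions~\cite{Colesanti}. Exponential tilting
combined with the central limit theorem is Cram\'er's method, which was applied
to the volume of Orlicz balls in \cite{KP}.

\section{Setup and main results}\label{sec:setup}

\subsection{Defining functions and Orlicz balls}

As in \cite{Sadok}, the function $M\colon\R\to\R$ is subject to two conditions.
\begin{enumerate}[label=\textnormal{(M\arabic*)}]
\item $M$ is convex and even, and $M(s)>M(0)=0$ for all $s\ne0$.
\item $M$ is $C^1$ on $\R$ and $C^2$ on $\R\setminus\{0\}$.
\end{enumerate}
By convexity, $M$ is strictly increasing on $[0,\infty)$ and grows at least
linearly. The derivative $M'$ is nondecreasing and vanishes only at $0$, and
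$M''\ge0$ away from $0$. The value $M''(0)$ plays no role. For $c>0$ the set
$K_n(c)=\{x\in\R^n:\sum_iM(x_i)\le c\}$ is a convex body. Throughout, we fix
$\rho>0$, write $C_n=K_n(n\rho)$, and let $b>0$ be the number with $M(b)=\rho$.

\subsection{Intrinsic volumes}

Let $B_2^n$ be the Euclidean unit ball and $\kappa_k=\pi^{k/2}/\Gamma(k/2+1)$.
The intrinsic volumes of a convex body $K\subseteq\R^n$ are defined by
Steiner's formula
\[
\Vol(K+rB_2^n)=\sum_{j=0}^n\kappa_{n-j}V_j(K)r^{n-j},\qquad r\ge0.
\]
They are positive and monotone under inclusion, and $V_n=\Vol$, see
\cite[Sections~4.2 and~5.1]{Schneider}. For $t>0$, Hadwiger's formula reads
\begin{equation}\label{eq:hadwiger}
P_K(t):=\sum_{j=0}^nt^{n-j}V_j(K)=\int_{\R^n}e^{-\pi\dist(x,K)^2/t^2}\dd x.
\end{equation}
To verify it, integrate Steiner's formula against the density
$q(r)=2\pi rt^{-2}e^{-\pi r^2/t^2}$ on $(0,\infty)$, and use
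$\int_d^\infty q=e^{-\pi d^2/t^2}$ and $\kappa_k\int_0^\infty r^kq(r)\dd r=t^k$.
The integral in \eqref{eq:hadwiger} shows that
\begin{equation}\label{eq:products}
P_{K\times L}=P_KP_L,\qquad P_{[-r,r]}(t)=2r+t.
\end{equation}

\subsection{Variational exponent}

For $\theta,\lambda>0$, let
\[
Z(\theta,\lambda)=\int_\R e^{-\lambda M-\theta M'^2}\dd s,\qquad
B(\theta,\lambda)=\int_\R M''e^{-\lambda M-\theta M'^2}\dd s,
\]
where $\theta=0$ is also allowed for $Z$. Both integrals are positive, the
second because $M'$ is not constant. The linear growth of $M$ and the
substitution $v=M'(s)$ on each half-line give
\begin{equation}\label{eq:finite}
Z(\theta,\lambda)\le Z(0,\lambda)<\infty,\qquad
B(\theta,\lambda)\le\int_\R e^{-\theta v^2}\dd v=\sqrt{\pi/\theta}.
\end{equation}
Any power of $M$ or $M'^2$ in the integrands is absorbed by halving $\lambda$
or $\theta$. Hence $Z$, $B$, and $Z(0,\cdot)$ are smooth for positive arguments
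and may be differentiated under the integral sign. Let $\E_Z,\Var_Z$ and
$\E_B,\Var_B$ refer to the probability densities obtained by normalizing the
two integrands. Then
\begin{equation}\label{eq:derivatives}
\begin{aligned}
\partial_\lambda\log Z&=-\E_Z[M],&\qquad\partial_\lambda^2\log Z&=\Var_Z(M)>0,\\
\partial_\lambda\log B&=-\E_B[M],&\partial_\lambda^2\log B&=\Var_B(M)\ge0.
\end{aligned}
\end{equation}
For $\alpha\in(0,1)$, set $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$,
$c_\alpha=H(\alpha)-\frac{1-\alpha}2\log\pi$, and
\begin{gather*}
\phi_\alpha(\theta,\lambda)=\frac{1-\alpha}2\log\theta
+\alpha\log Z(\theta,\lambda)+(1-\alpha)\log B(\theta,\lambda),\qquad
\Phi_\alpha(\lambda)=\sup_{\theta>0}\phi_\alpha(\theta,\lambda),\\
\rate(\alpha,\rho)=c_\alpha+\inf_{\lambda>0}\{\lambda\rho+\Phi_\alpha(\lambda)\}.
\end{gather*}

\subsection{Main result}

The next two statements are Theorem~2.1 and Corollary~2.2 of \cite{Sadok}.

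\begin{theorem}[Exponential profile]\label{thm:main}
Let $M$ satisfy \textnormal{(M1)--(M2)}, and let $\rho>0$ and
$\alpha\in(0,1)$. For all orders $j_n\in\{0,\ldots,n\}$ with $j_n/n\to\alpha$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1n\log V_{j_n}(K_n(n\rho))=\rate(\alpha,\rho).
\end{equation}
For each $\lambda>0$, the supremum $\Phi_\alpha(\lambda)$ is attained at exactly
one point $\theta_*(\lambda)$. The infimum in $\rate(\alpha,\rho)$ is attained
at exactly one point $\lambda_\rho$. The system
\begin{gather}
2\alpha\theta B(\theta,\lambda)=(1-\alpha)\lambda Z(\theta,\lambda),\label{eq:E1}\\
\alpha\E_Z[M]+(1-\alpha)\E_B[M]=\rho\label{eq:E2}
\end{gather}
has exactly one solution in $(0,\infty)^2$, namely
$(\theta,\lambda)=(\theta_*(\lambda_\rho),\lambda_\rho)$.
\end{theorem}

\begin{corollary}[All orders]\label{cor:profile}
Extend the profile by $\rate(0,\rho)=0$ and
$\rate(1,\rho)=\inf_{\lambda>0}\{\lambda\rho+\log Z(0,\lambda)\}$.
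\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item The last infimum is attained at exactly one point, the solution of
$\int_\R Me^{-\lambda M}\dd s=\rho Z(0,\lambda)$, and
$n^{-1}\log\Vol(K_n(n\rho))\to\rate(1,\rho)$.
\item The profile $\rate(\cdot,\rho)$ is concave and continuous on $[0,1]$,
the limit \eqref{eq:main} holds for all $\alpha\in[0,1]$, and
\[
\max_{0\le j\le n}\Bigl|\frac1n\log V_j(K_n(n\rho))
-\rate\bigl(\tfrac jn,\rho\bigr)\Bigr|\longrightarrow0.
\]
\end{enumerate}
\end{corollary}

\section{The one-dimensional variational problem}\label{sec:variational}

\subsection{The envelope integral}

Recall $U_{t,\lambda}$ and $W$ from \eqref{eq:W}. Given $t,\theta>0$, put
\[
a=t\sqrt{\theta/\pi},\qquad T(s)=s+aM'(s).
\]
The map $T$ is an increasing bijection of $\R$. On each open half-line it is
$C^1$ with derivative $1+aM''\ge1$, so it can be used as a change of variables.
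The number $a$ is chosen so that
\begin{equation}\label{eq:displacement}
\frac{\pi(T(s)-s)^2}{t^2}=\theta M'(s)^2.
\end{equation}
We say that $(\theta,t,\lambda)$ is \emph{matched} if
$\theta=\lambda^2t^2/(4\pi)$. In that case $a=2\theta/\lambda$.

\begin{lemma}[Envelope integral]\label{lem:envelope}
For all $\theta,t,\lambda>0$,
\begin{equation}\label{eq:envelope}
W(t,\lambda)\ge Z(\theta,\lambda)+aB(\theta,\lambda),
\end{equation}
with equality if and only if the triple is matched. The function $W$ is smooth,
and at matched triples
\begin{equation}\label{eq:W-derivatives}
t\,\partial_tW=aB,\qquad\partial_\lambda W=\partial_\lambda Z+a\,\partial_\lambda B.
\end{equation}
\end{lemma}

\begin{proof}
Take $u=s$ in the minimum defining $U_{t,\lambda}(T(s))$. By
\eqref{eq:displacement},
\[
U_{t,\lambda}(T(s))\le\lambda M(s)+\theta M'(s)^2.
\]
The function being minimized is convex in $u$, and its derivative at $u=s$ is
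$(\lambda-2\sqrt{\pi\theta}/t)M'(s)$. So the inequality is an equality for all
$s$ if the triple is matched, and is strict for all $s\ne0$ otherwise. Since
$W=\int_\R e^{-U_{t,\lambda}(T(s))}(1+aM''(s))\dd s$, the first assertion
follows.

The right side of \eqref{eq:envelope} is a smooth function
$w(\theta,t,\lambda)$, and $W(t,\lambda)=w(\lambda^2t^2/(4\pi),t,\lambda)$.
Thus $W$ is smooth. The matched $\theta$ maximizes $w(\cdot,t,\lambda)$, so
$\partial_\theta w=0$ there, and the chain rule gives \eqref{eq:W-derivatives}.
\end{proof}

\subsection{The two optimizations}

We now relate the function $G_\alpha$ of \eqref{eq:G} to $\phi_\alpha$.

\begin{proposition}[Optimizers]\label{prop:optimizers}
Let $\alpha\in(0,1)$. Then $G_\alpha$ attains its minimum on $(0,\infty)^2$,
this minimum equals $\rate(\alpha,\rho)$, and all assertions of
Theorem~\ref{thm:main} that follow \eqref{eq:main} hold.
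\end{proposition}

\begin{proof}
\emph{Existence of minimizers.}
Let $r>0$. Choosing for $u$ the point of $[-r,r]$ nearest to $x$ gives
$U_{t,\lambda}(x)\le\lambda M(r)+\pi\dist(x,[-r,r])^2/t^2$. Hence
$W\ge e^{-\lambda M(r)}(2r+t)$ by \eqref{eq:products}, and
\begin{equation}\label{eq:coercive}
G_\alpha(t,\lambda)\ge\lambda(\rho-M(r))+\log\frac{2r+t}{t^{1-\alpha}}
\ge\lambda(\rho-M(r))+\alpha\log(2r).
\end{equation}
Consider a sublevel set $\{G_\alpha\le R\}$. Taking $r<b$ shows that on this
set $\lambda$ is bounded above and $t$ is bounded away from $0$ and $\infty$.
Taking $r$ with $\alpha\log(2r)>R$ shows that $\lambda$ is bounded away from
$0$. The sublevel sets are therefore compact. So $G_\alpha$ attains its minimum,
and so does $G_\alpha(\cdot,\lambda)$ for each $\lambda$.

\emph{Stationary points.}
At a matched triple, $W=Z+aB$ and $a=2\theta/\lambda$. Thus \eqref{eq:E1} says
that $Z/W=\alpha$, or equivalently $aB/W=1-\alpha$. By \eqref{eq:W-derivatives}
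and \eqref{eq:derivatives},
\[
t\,\partial_tG_\alpha=\frac{aB}W-(1-\alpha),\qquad
\partial_\lambda G_\alpha=\rho-\frac ZW\E_Z[M]-\frac{aB}W\E_B[M].
\]
Hence $\partial_tG_\alpha=0$ is equivalent to \eqref{eq:E1}, and
$\nabla G_\alpha=0$ to the system \eqref{eq:E1}--\eqref{eq:E2}. In particular,
the system has a solution.

\emph{The inner supremum.}
For arbitrary $\theta,t,\lambda>0$, Lemma~\ref{lem:envelope} and the weighted
arithmetic--geometric mean inequality give
\[
W\ge Z+aB\ge\Bigl(\frac Z\alpha\Bigr)^{\alpha}\Bigl(\frac{aB}{1-\alpha}\Bigr)^{1-\alpha}.
\]
Taking logarithms and inserting $a=t\sqrt{\theta/\pi}$, we obtain
\begin{equation}\label{eq:duality}
G_\alpha(t,\lambda)\ge c_\alpha+\lambda\rho+\phi_\alpha(\theta,\lambda),
\end{equation}
with equality if and only if the triple is matched and \eqref{eq:E1} holds.
Fix $\lambda$, let $t_*$ minimize $G_\alpha(\cdot,\lambda)$, and let $\theta_*$
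be matched to $(t_*,\lambda)$. By the previous step, $\theta_*$ satisfies
\eqref{eq:E1}. So for $t=t_*$, inequality \eqref{eq:duality} is an equality at
$\theta=\theta_*$ and is strict at every other $\theta$. Thus
$\theta_*=\theta_*(\lambda)$ is the only maximizer of
$\phi_\alpha(\cdot,\lambda)$, and
\[
\min_{t>0}G_\alpha(t,\lambda)=c_\alpha+\lambda\rho+\Phi_\alpha(\lambda).
\]
Minimizing over $\lambda$ gives $\min G_\alpha=\rate(\alpha,\rho)$.

\emph{The outer infimum.}
Let $(\theta_0,\lambda_0)$ be any solution of \eqref{eq:E1}--\eqref{eq:E2}. For
$\lambda=\lambda_0$ and the $t$ matched to this pair, \eqref{eq:duality} holds
for all $\theta$ and is an equality at $\theta_0$. Hence
$\theta_0=\theta_*(\lambda_0)$. By \eqref{eq:derivatives} and \eqref{eq:E2}, the
function $\lambda\mapsto\lambda\rho+\phi_\alpha(\theta_0,\lambda)$ is strictly
convex and stationary at $\lambda_0$. For $\lambda\ne\lambda_0$ it follows that
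\[
\lambda\rho+\Phi_\alpha(\lambda)\ge\lambda\rho+\phi_\alpha(\theta_0,\lambda)
>\lambda_0\rho+\phi_\alpha(\theta_0,\lambda_0)=\lambda_0\rho+\Phi_\alpha(\lambda_0).
\]
So the outer infimum is attained at $\lambda_\rho=\lambda_0$ and nowhere else,
and every solution of the system equals $(\theta_*(\lambda_\rho),\lambda_\rho)$.
\end{proof}

\section{Exponential rate of the generating polynomial}\label{sec:polynomial}

Write $P_n=P_{C_n}$ for the polynomial \eqref{eq:hadwiger} of the Orlicz ball.

\begin{proposition}[Rate of the polynomial]\label{prop:rate}
For all $n\ge1$ and $t,\lambda>0$,
\begin{equation}\label{eq:upper}
\frac1n\log P_n(t)\le\lambda\rho+\log W(t,\lambda).
\end{equation}
If $\partial_\lambda\log W(t,\lambda)=-\rho$, then the left side converges to
the right side as $n\to\infty$.
\end{proposition}

\begin{proof}
\emph{Upper bound.}
If $y$ is the point of $C_n$ nearest to $x$, then
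\[
\sum_{i=1}^nU_{t,\lambda}(x_i)
\le\sum_{i=1}^n\Bigl(\lambda M(y_i)+\frac{\pi(x_i-y_i)^2}{t^2}\Bigr)
\le n\lambda\rho+\frac{\pi\dist(x,C_n)^2}{t^2}.
\]
Inserting this into \eqref{eq:hadwiger} gives
$P_n(t)\le e^{n\lambda\rho}W(t,\lambda)^n$.

\emph{Lower bound.}
Let $\theta$ be matched to $(t,\lambda)$. By Lemma~\ref{lem:envelope},
$W^{-1}(1+aM'')e^{-\lambda M-\theta M'^2}$ is a probability density. Let
$Y_1,Y_2,\ldots$ be independent with this density, and put
$S_n=\sum_{i=1}^nM(Y_i)$. By \eqref{eq:W-derivatives}, the mean of $M(Y_1)$ is
$-\partial_\lambda\log W=\rho$. Its variance is finite by
\eqref{eq:derivatives}, and positive because the density is positive.

Substitute $x_i=T(y_i)$ in \eqref{eq:hadwiger} and keep only the points
$y\in C_n$. For these, $\dist(x,C_n)\le\lVert x-y\rVert$, so
\eqref{eq:displacement} yields
\begin{equation}\label{eq:tilt}
\begin{aligned}
P_n(t)&\ge\int_{C_n}\prod_{i=1}^n(1+aM''(y_i))e^{-\theta M'(y_i)^2}\dd y
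=W^n\,\E\bigl[e^{\lambda S_n}\mathbf 1_{\{S_n\le n\rho\}}\bigr]\\
&\ge W^ne^{\lambda(n\rho-\sqrt n)}\Pr\{n\rho-\sqrt n\le S_n\le n\rho\}.
\end{aligned}
\end{equation}
By the central limit theorem, the last probability has a positive limit.
\end{proof}

\section{Recovering the coefficients}\label{sec:coefficients}

Since $M(b)=\rho$, we have $C_m\times[-b,b]^{n-m}\subseteq C_n$ for $1\le m\le n$.
By \eqref{eq:products}, the polynomial of this product is
$P_m(t)(2b+t)^{n-m}$. Keeping one term in its coefficient of $t^{n-j}$ and using
monotonicity of $V_j$, we get
\begin{equation}\label{eq:padding}
V_j(C_n)\ge(2b)^{j-i}V_i(C_m)\qquad(0\le i\le m,\quad 0\le j-i\le n-m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:optimizers}, only \eqref{eq:main} remains. Let
$(t_0,\lambda_0)$ minimize $G_\alpha$, and put
$\Lambda(t)=\lambda_0\rho+\log W(t,\lambda_0)$. Then
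\[
I:=\rate(\alpha,\rho)=\Lambda(t_0)-(1-\alpha)\log t_0,\qquad
t_0\Lambda'(t_0)=1-\alpha,\qquad
\partial_\lambda\log W(t_0,\lambda_0)=-\rho.
\]

\emph{Upper bound.}
By \eqref{eq:upper}, $t_0^{n-j_n}V_{j_n}(C_n)\le P_n(t_0)\le e^{n\Lambda(t_0)}$.
Hence $\limsup_nn^{-1}\log V_{j_n}(C_n)\le I$.

\emph{The largest term.}
Let $i_m\in\{0,\ldots,m\}$ maximize $t_0^{m-i}V_i(C_m)$. The largest term of
$P_m(t_0)$ is within a factor $m+1$ of the sum, so Proposition~\ref{prop:rate}
gives
\[
\frac1m\log\bigl(t_0^{m-i_m}V_{i_m}(C_m)\bigr)\longrightarrow\Lambda(t_0),
\qquad
\frac1m\log\bigl(t^{m-i_m}V_{i_m}(C_m)\bigr)\le\Lambda(t)\quad(t>0).
\]
Subtracting, we see that every limit point $\beta$ of $i_m/m$ satisfies
\[
(1-\beta)\log(t/t_0)\le\Lambda(t)-\Lambda(t_0)\qquad(t>0).
\]
Both sides vanish at $t_0$, so their derivatives agree there, that is,
$1-\beta=t_0\Lambda'(t_0)=1-\alpha$. Consequently,
\[
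\frac{i_m}m\longrightarrow\alpha,\qquad\frac1m\log V_{i_m}(C_m)\longrightarrow I.
\]

\emph{Lower bound.}
Fix $\varepsilon\in(0,1)$ and let $m=\lfloor(1-\varepsilon)n\rfloor$. Then
$(j_n-i_m)/n\to\alpha\varepsilon$ and $(n-m)/n\to\varepsilon$. As $0<\alpha<1$,
inequality \eqref{eq:padding} applies with $i=i_m$ and $j=j_n$ for all large
$n$. It gives
\[
\liminf_{n\to\infty}\frac1n\log V_{j_n}(C_n)
\ge\alpha\varepsilon\log(2b)+(1-\varepsilon)I,
\]
and we let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
\emph{The profile on $[0,1]$.}
The definition \eqref{eq:G} and the bound \eqref{eq:coercive} remain valid for
$\alpha=0$ and $\alpha=1$. We claim that $\rate(\alpha,\rho)=\inf G_\alpha$ at
these points as well. The inequality $U_{t,\lambda}\le\lambda M$, the equality
case of Lemma~\ref{lem:envelope}, and \eqref{eq:finite} give
\[
Z(0,\lambda)\le W(t,\lambda)\le Z(0,\lambda)+t.
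\]
Letting $t\downarrow0$ proves the claim for $\alpha=1$. Letting $t\to\infty$ and
then $\lambda\downarrow0$ gives $\inf G_0\le0$, while \eqref{eq:coercive} with
$r=b$ gives $\inf G_0\ge0$.

Thus $\rate(\cdot,\rho)$ is an infimum of affine functions on $[0,1]$, and it is
finite by \eqref{eq:coercive}. It is therefore concave and upper
semicontinuous. A finite concave function on $[0,1]$ is also lower
semicontinuous, so the profile is continuous. Moreover,
$t^{n-j}V_j(C_n)\le P_n(t)$ and \eqref{eq:upper} give
\begin{equation}\label{eq:finite-n}
\frac1n\log V_j(C_n)\le\rate\bigl(\tfrac jn,\rho\bigr)\qquad(0\le j\le n).
\end{equation}

\emph{Part \textnormal{(i)}.}
The function $\lambda\rho+\log Z(0,\lambda)$ is strictly convex by
\eqref{eq:derivatives}, and is at least $\lambda(\rho-M(r))+\log(2r)$ for every
$r>0$. Hence it tends to $\infty$ as $\lambda\downarrow0$ and as
$\lambda\to\infty$. Its only minimizer is the zero of its derivative, which is
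the stated equation. At this $\lambda$, the computation \eqref{eq:tilt} with
$a=\theta=0$ and $Z(0,\lambda)$ in place of $W$ gives
$\liminf_nn^{-1}\log\Vol(C_n)\ge\rate(1,\rho)$. The upper bound is
\eqref{eq:finite-n}.

\emph{Part \textnormal{(ii)}.}
Let $j_n/n\to\alpha\in\{0,1\}$. The upper bound in \eqref{eq:main} follows from
\eqref{eq:finite-n} and continuity. For the lower bound, \eqref{eq:padding} with
$i=m=j_n\ge1$ gives $V_{j_n}(C_n)\ge\Vol(C_{j_n})\ge(2b)^{j_n}$, and $V_0=1$
covers $j_n=0$. This settles $\alpha=0$ directly and $\alpha=1$ by part~(i).

If the convergence were not uniform, there would be a subsequence of dimensions
and orders $j_n$ along which the error stays bounded away from $0$ and
$j_n/n$ converges to some $\alpha\in[0,1]$. Setting
$j_n=\lfloor\alpha n\rfloor$ in the remaining dimensions would contradict
\eqref{eq:main} and the continuity of the profile.
\end{proof}

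\section{Consistency with a known case}

\emph{Euclidean balls.}
For $M(s)=s^2$, the envelope is $U_{t,\lambda}(x)=\pi x^2/(\pi/\lambda+t^2)$, so
$W(t,\lambda)=\sqrt{\pi/\lambda+t^2}$. The minimum of $G_\alpha$ is attained at
$\lambda=\alpha/(2\rho)$ and $t^2=(1-\alpha)\pi/(\alpha\lambda)$, and equals
\[
H(\alpha)+\frac\alpha2\log(2\pi e\rho)+\frac{1-\alpha}2\log(1-\alpha).
\]
Stirling's formula gives the same value from
$V_j(\sqrt{n\rho}\,B_2^n)=(n\rho)^{j/2}\binom nj\kappa_n/\kappa_{n-j}$. The
matched parameter is $\theta=(1-\alpha)\lambda/(4\alpha)$, as in
\cite[Section~6]{Sadok}.

\section{Concluding remarks}

\emph{Regularity of $M$.}
The second derivative was used only in the substitutions $v=M'(s)$ and
$x=s+aM'(s)$ and in the positivity of $B$. All three remain valid if $M$ is
$C^1$ and $M'$ is locally absolutely continuous. So Theorem~\ref{thm:main} and
Corollary~\ref{cor:profile} hold with this condition in place of (M2), an
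extension suggested in \cite[Section~7]{Sadok}.

\emph{Finite dimensions.}
By \eqref{eq:finite-n}, the profile is an upper bound in every dimension and for
every order, with no error term. On the other hand, the method bypasses the
exact formula for the Laplace transform in \cite[Proposition~3.1]{Sadok} and
does not recover it.

\section*{Declaration of AI use}

This note was written by the language model Claude (Anthropic).

\end{document}
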